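\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\M}{\mathrm M}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\G}{\mathscr G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fo}{\mathfrak o}

\begin{document}

\title{Differential Galois groups of differential division algebras over function fields}
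\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a complex variety, $\Delta$ be a commuting basis of its derivations and $A$ be a central division $F$-algebra to which $\Delta$ extends as a commuting family. We prove that the monodromy group of $A$ is virtually abelian. When $A$ has regular singularities, it follows that the identity component of its differential Galois group is a torus, so that $A$ is split by a liouvillian extension. We determine exactly which subgroups of $\PGL_n(\C)$ occur in this case, and we show that Grothendieck's $p$-curvature conjecture holds for all differential division algebras over function fields. The method also shows that a smooth projective variety carries a variation of Hodge structure with nonconstant period map as soon as its fundamental group has a complex linear quotient that is not virtually solvable.
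\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{function field} is a finitely generated extension $F$ of $\C$, together with an $F$-basis $\Delta=\{\delta_1,\dots,\delta_d\}$ of $\mathrm{Der}_\C(F)$ consisting of commuting derivations. The partial derivatives with respect to a transcendence basis are an example. A \emph{$\Delta$-$F$-module} is a finite dimensional $F$-vector space with commuting additive operators $\delta_1,\dots,\delta_d$ that obey the Leibniz rule. Such a module is the generic fibre of a vector bundle with an integrable connection on a smooth variety $U$ with $\C(U)=F$. It therefore has a \emph{monodromy group}, which does not change when $U$ is shrunk. The module is called \emph{regular} if the connection has regular singularities. This is automatic if $U$ can be taken projective.

A \emph{$\Delta$-$F$-central simple algebra} is a central simple $F$-algebra $A$ with commuting derivations that extend $\delta_1,\dots,\delta_d$. Let $n$ be its degree. A $\Delta$-field extension $K$ of $F$ \emph{splits} $A$ if $A\otimes_FK$ is isomorphic to $\M_n(K)$ with the entrywise derivations. Juan and Magid \cite{JM08} introduced these notions for one derivation. Michel and Srinivasan \cite{MS24} showed that the smallest splitting field without new constants is the Picard-Vessiot extension $K$ of the module $A$, whose Galois group $\G$ is a closed subgroup of $\PGL_n(\C)$. They went on to relate $\G$ to the ring structure of $A$. The group $\G$ is reductive if $A$ is a division algebra. Its identity component $\G^0$ is a torus if the derivation stabilizes a maximal subfield. Finally, $A$ is a matrix algebra if the Picard-Vessiot torsor is trivial.

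These results lead to the question of which groups belong to division algebras. Our main theorem shows that over function fields there are very few.

\begin{theorem}\label{main}
Let $F$ be a function field, $A$ be a $\Delta$-$F$-central simple algebra of degree $n$, $K$ be a Picard-Vessiot extension for the $\Delta$-$F$-module $A$ and $\G$ be its Galois group. Let $F^0$ be the algebraic closure of $F$ in $K$.
\begin{enumerate}[(i)]
\item\label{mono} If $A$ is a division algebra, then its monodromy group is an irreducible and virtually abelian subgroup of $\PGL_n(\C)$.
\item\label{torus} If $A$ is a regular division algebra, then $\G^0$ is a torus. Thus $K=F^0(\xi_1,\dots,\xi_l)$, where $l\le n-1$ and $\delta_i(\xi_j)/\xi_j\in F^0$ for all $i,j$.
\item\label{subfield} If $A$ is a regular division algebra, then it has a $\Delta$-stable subfield $L\supseteq F$ whose centralizer is split, as a $\Delta$-$L$-algebra, by a finite extension of $L$.
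\item\label{prime} If $A$ is regular, $n$ is prime and $\G^0$ is not a torus, then $A\cong\M_n(F)$ as an $F$-algebra.
\item\label{pcurv} If $A$ is a division algebra whose $p$-curvatures vanish for almost all $p$, then $\G$ is finite.
\end{enumerate}
\end{theorem}

Part (\ref{torus}) says that the conclusion obtained in \cite{MS24} from a stable maximal subfield holds here with no hypothesis on subfields, and part (\ref{subfield}) produces a stable subfield. The general bound $n^2-1$ for the transcendence degree of $K$ (\cite{TW24}) drops to $n-1$. Part (\ref{prime}) is a splitting criterion that applies to groups, such as $\PGL_n$ itself, which have many nontrivial torsors. Part (\ref{pcurv}) is Grothendieck's $p$-curvature conjecture for the module $A$. As usual, its hypothesis refers to the closed points of the spectrum of a sufficiently large finitely generated ring of definition.

There is just one further restriction on $\G$, and it comes from the theory of the index.

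\begin{theorem}\label{classification}
Let $\G$ be a closed subgroup of $\PGL_n(\C)$ and $\mathscr H$ be its preimage in $\GL_n(\C)$. Then $\G$ is the Galois group of a regular differential division algebra of degree $n$ over some function field if and only if
\begin{enumerate}[(a)]
\item $\G^0$ is a torus, and
\item $n$ divides the dimension of every algebraic representation of $\mathscr H$ in which each scalar matrix $\lambda$ acts as multiplication by $\lambda$.
\end{enumerate}
\end{theorem}

We now outline the proof of Theorem \ref{main}(\ref{mono}). Suppose that the monodromy group is not virtually abelian. We reduce modulo a large prime $p$ and replace the monodromy representation by an $\ell$-adic local system that is defined over a finite field and still has infinite monodromy. One of its crystalline companions then has Frobenius eigenvalues of different $p$-adic sizes. We show that this is impossible if all flat bundles of the relevant type are semistable in characteristic zero. So one of them is unstable. Its Harder--Narasimhan filtration gives a proper right ideal in an algebra that has the same degree and index as $A$.

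This argument has content even when no algebra is present.

\begin{theorem}\label{vhs}
Let $X$ be a smooth projective complex variety. Suppose that $\pi_1(X)$ has a representation in $\GL_n(\C)$ whose image is not virtually solvable. Then $X$ carries a flat bundle of rank at most $n$ that is not slope semistable. It also carries a polarized complex variation of Hodge structure of rank at most $n$ whose period map is not constant.
\end{theorem}

Simpson \cite{Sim92} proved that every representation deforms to a variation of Hodge structure, but the variation he obtains may be unitary. For $n=2$, the results above are close to the classification of rank two local systems by Corlette and Simpson \cite{CS08} and by Loray, Pereira and Touzet \cite{LPT16}. We know of no such classification in higher rank, and we do not need one.

Several ideas in the proof come from earlier work. Proposition \ref{lifting} is Drinfeld's argument \cite{Dri01}, in the form used by de Jong and Esnault \cite{dJE24}. Companions were applied to complex local systems by Esnault and Groechenig \cite{EG18}, and the criterion for finite monodromy in terms of unit eigenvalues appears in \cite{Kos17}. The interplay of Frobenius, boundedness and semistable lattices follows \cite{EM10,ES18}, and our last step is a variant of Katz's slope filtration \cite{Kat79}. Landesman and Litt \cite{LL24} derived finite monodromy from semistability on very general curves.

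The proof rests on de Jong's conjecture, proved by Gaitsgory, and on the existence of crystalline companions. In dimension greater than one, our reference for the latter is Kedlaya's arXiv paper \cite{Ked20}. For irregular connections we control the monodromy group only, and we do not determine $\G$.

\subsection{Organisation of the paper}
Section \ref{pv} relates monodromy to the Brauer group. In Section \ref{arith} we state the instability theorem, Theorem \ref{unstable}, and construct the isocrystal needed for it. Its proof and that of Theorem \ref{vhs} are in Section \ref{frob}. Theorem \ref{main} is proved in Section \ref{division} and Theorem \ref{classification} in Section \ref{realization}.

\section{Picard-Vessiot theory and projective monodromy}\label{pv}

\subsection{The Galois group}
We refer to \cite[Appendix D]{vdPS03} for Picard-Vessiot theory with several derivations. Let $A$, $K$ and $\G$ be as in Theorem \ref{main}. The functor $\mathscr S(N)=(N\otimes_FK)^\Delta$ is a tensor equivalence from the Tannakian category generated by $A$ to the category of representations of $\G$. Since $\mathscr S(A)\otimes_\C K\cong A\otimes_FK$, the algebra $\mathscr S(A)$ is isomorphic to $\M_n(\C)$. As in \cite{MS24}, this embeds $\G$ in $\PGL_n(\C)$. The $\Delta$-stable subalgebras of $A$ correspond to the $\G$-stable subalgebras of $\M_n(\C)$.

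Extend $A$ to an Azumaya algebra with an integrable connection on a smooth affine variety $U$. Its monodromy is a homomorphism $\varphi:\pi_1(U)\to\PGL_n(\C)$. By \cite{Del70}, regular connections on $U$ and representations of $\pi_1(U)$ form equivalent tensor categories. Hence $\G$ is the Zariski closure of the image of $\varphi$ when $A$ is regular. Moreover, every homomorphism $\varphi:\pi_1(U)\to\PGL_n(\C)$ is the monodromy of a unique regular $\Delta$-$F$-central simple algebra, which we denote by $A(\varphi)$.

\subsection{The Brauer class}

\begin{lemma}\label{topological}
The Brauer class of an Azumaya algebra of degree $n$ on $U$ depends only on the underlying topological principal $\PGL_n(\C)$-bundle. In particular, if $A$ has monodromy $\varphi$, then $A\cong A(\varphi)$ as $F$-algebras, and the $F$-algebra $A(\varphi)$ does not change when $\varphi$ moves along a continuous path.
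\end{lemma}

\begin{proof}
The Brauer class is the image of the class in $\mathrm H^2_{\text{\'et}}(U,\mu_n)$ defined by the extension $1\to\mu_n\to\SL_n\to\PGL_n\to1$. The comparison isomorphism with $\mathrm H^2(U(\C),\mu_n)$ carries this class to the corresponding class of the topological bundle.
\end{proof}

Given $\varphi$, put $\Pi_\varphi=\pi_1(U)\times_{\PGL_n(\C)}\SL_n(\C)$. This is a central extension of $\pi_1(U)$ by $\mu_n$. Let $\rho_\varphi:\Pi_\varphi\to\SL_n(\C)$ be the second projection.

\begin{lemma}\label{multiple}
Let $\rho':\Pi_\varphi\to\GL_m(\C)$ be a representation with $\rho'(z)=z^j$ for $z\in\mu_n$, where $j\geq1$. Let $\varphi':\pi_1(U)\to\PGL_m(\C)$ be the induced homomorphism. Then $[A(\varphi')]=j[A(\varphi)]$ in $\mathrm{Br}(F)$.
\end{lemma}

\begin{proof}
The representation $\rho'\otimes(\rho_\varphi^\vee)^{\otimes j}$ factors through $\pi_1(U)$, so it is the monodromy of a regular module $N$. The tensor equivalence gives $A(\varphi')\otimes(A(\varphi)^{\mathrm{op}})^{\otimes j}\cong\mathrm{End}_F(N)$.
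\end{proof}

\section{Local systems over finite fields}\label{arith}

The following notation is used in this section and the next. Let $X$ be a connected smooth projective complex variety of dimension $d$, let $D$ be a simple normal crossings divisor on it, possibly empty, and put $U=X\setminus D$. Let $\Gamma$ be a finite group that acts on $X$ and preserves $D$. Let $Z$ be a central cyclic subgroup of $\Gamma$ that acts trivially on $X$. Degrees and slope semistability refer to a fixed $\Gamma$-invariant ample class $H$.

Let $\Pi$ be the group of pairs $(\gamma,\tilde\gamma)$, where $\gamma\in\Gamma$ and $\tilde\gamma$ is a lift of $\gamma$ to the universal cover of $U$. It is an extension of $\Gamma$ by $\pi_1(U)$, and it contains $Z$ as a central subgroup. Its representations are the $\Gamma$-equivariant local systems on $U$.

Fix $n\geq1$. By Jordan's theorem there is a number $J(n)$ such that every finite subgroup of $\GL_n$ over a field of characteristic zero has an abelian normal subgroup of index at most $J(n)$. Let $\Pi_n$ be the intersection of all normal subgroups of $\Pi$ of index at most $J(n)$. It has finite index, because $\Pi$ is finitely generated. We call an $n$-dimensional representation $\rho$ of $\Pi$
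\begin{itemize}
\item \emph{large} if it is absolutely irreducible and $\rho(\Pi_n)$ is not abelian;
\item \emph{admissible} if the loops around the components of $D$ act unipotently and $Z$ acts by scalars through a faithful character.
\end{itemize}
An irreducible complex representation whose image is not virtually abelian is large. In characteristic zero, a large representation has infinite image. An admissible complex representation has a \emph{canonical extension} \cite{Del70}. This is a $\Gamma$-equivariant vector bundle on $X$ with a logarithmic connection whose residues are nilpotent.

\begin{theorem}\label{unstable}
If $\Pi$ has a large admissible complex representation of dimension $n$, then it has an admissible complex representation of dimension $n$ whose canonical extension is not semistable as a vector bundle.
\end{theorem}

In the rest of this section we assume the hypothesis of Theorem \ref{unstable}.

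\subsection{Reduction modulo $p$}\label{model}
By \cite{Ser58}, there is a simply connected smooth projective surface $Y$ on which $\Gamma$ acts freely. The smooth variety $V=(U\times Y)/\Gamma$ has fundamental group $\Pi$. Choose a smooth finitely generated $\Z$-algebra $R\subset\C$, with $2|\Gamma|$ invertible, over which $X$, $Y$, $H$, the components of $D$, the group actions and base points of $U$ and $Y$ are defined and have good reduction. Put $S=\mathrm{Spec}\,R$.

Let $\F_q$ be a finite extension of the residue field at a closed point of $S$, of characteristic $p$. Specialization \cite[XIII]{SGA1} identifies the maximal prime-to-$p$ quotient of $\pi_1(V_{\overline\F_q})$ with the prime-to-$p$ completion $\Pi^{(p')}$ of $\Pi$. Loops around the components of $D$ become generators of inertia groups. Through the base point, Frobenius acts on $\Pi^{(p')}$, and it sends each such generator to a conjugate of its $q$-th power.

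\begin{proposition}\label{lifting}
There are a prime $\ell$ and an integer $N_0\geq1$ with the following property. For every closed point of $S$ of characteristic $p\nmid N_0$, there are a finite extension $\F_q$ of its residue field and a lisse $\overline\Q_\ell$-sheaf $\cL$ on $V_{\F_q}$ such that $\det\cL$ has finite order and the geometric monodromy of $\cL$ factors through $\Pi^{(p')}$ and is a large admissible representation of $\Pi$.
\end{proposition}

We use de Jong's conjecture \cite{dJ01}, proved in \cite{Gai07} for odd $\ell$. It states that if $\F$ is a finite field of characteristic $\ell\ne p$, then every continuous representation $\pi_1(V_{\F_q})\to\GL_n(\F((t)))$ has finite image on $\pi_1(V_{\overline\F_q})$.

\begin{proof}
Consider the $\Z$-scheme of absolutely irreducible $n$-dimensional representations of $\Pi$ in which the loops around the components of $D$ have characteristic polynomial $(T-1)^n$. It is a $\PGL_n$-torsor over a scheme $\mathcal M$ of finite type over $\Z$ (\cite{Pro74}). The representations that are large and faithful on $Z$ form an open subset of $\mathcal M$, and by hypothesis this subset has a point of characteristic zero. By generic smoothness it contains a closed point $x$, of odd characteristic $\ell$, at which $\mathcal M_{\mathrm{red}}$ is smooth over $\Z$.

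Let $\F$ be the residue field of $x$ and $\bar\rho:\Pi\to\GL_n(\F)$ be the corresponding representation. The completed local ring of $\mathcal M$ at $x$ classifies the deformations of $\bar\rho$ that satisfy the condition on characteristic polynomials. It is topologically generated over the Witt ring $W(\F)$ by traces (\cite{Maz89}). Its reduced quotient has the form $B=W(\F)[[t_1,\dots,t_m]]$.

Put $N_0=\ell\,|\GL_n(\F)|$ and let $p\nmid N_0$. All deformations of $\bar\rho$ factor through $\Pi^{(p')}$. After $q$ is replaced by a power, Frobenius fixes $\bar\rho$. It preserves the condition on characteristic polynomials, since that condition passes from a matrix to its powers. It therefore induces a $W(\F)$-automorphism $\Phi$ of $B$. Put
$$B'=B/(\Phi t_1-t_1,\dots,\Phi t_m-t_m).$$
The deformation over $B'$ is conjugate to its Frobenius transform. Since $\GL_n(B')$ is profinite, the deformation extends continuously to $\pi_1(V_{\F_q})$.

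Suppose that $B'/\ell B'$ has positive dimension. Then there is a continuous homomorphism $B'\to\F'[[t]]$, with $\F'$ finite, whose image is not contained in $\F'$. By de Jong's conjecture the resulting representation of $\Pi$ has finite image. Its traces thus lie in $\F'$, which is a contradiction. Hence $B'$ is finite over $W(\F)$. As $\dim B'\geq1$, there is a homomorphism $B'\to\overline\Z_\ell$.

This homomorphism defines a lisse sheaf $\cL$ whose geometric monodromy lifts $\bar\rho$. That monodromy is large and faithful on $Z$ because $\bar\rho$ is, and it is admissible by Schur's lemma. A twist by a character of $\mathrm{Gal}(\overline\F_q|\F_q)$ makes the determinant of finite order (\cite[1.3.4]{Del80}).
\end{proof}

\subsection{Crystalline companions}
We need three facts about lisse $\overline\Q_\ell$-sheaves on a smooth variety over $\F_q$.
\begin{enumerate}[(C1)]
\item If a sheaf is irreducible with determinant of finite order, then its Frobenius eigenvalues are algebraic numbers. They have absolute value $1$ at every place that does not lie above $p$, archimedean or not (\cite[Proposition VII.7]{Laf02}, \cite{Del12}).
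\item Fix a field isomorphism $\iota:\overline\Q_\ell\to\overline\Q_p$. A semisimple sheaf with algebraic Frobenius eigenvalues has a \emph{companion}. This is a semisimple overconvergent $\mathrm F$-isocrystal with coefficients in $\overline\Q_p$ whose characteristic polynomials of Frobenius at closed points agree, through $\iota$, with those of the sheaf (\cite{Abe18} for curves, \cite{Ked20} in general). The companion is unique up to isomorphism, and any overconvergent $\mathrm F$-isocrystal with the Frobenius polynomials of an irreducible sheaf is irreducible (\cite{Ked22}).
\item If a sheaf on $U_{\F_q}$ is tame with unipotent monodromy along $D$, then its companion has unipotent monodromy along $D$ (\cite{Ked22}). The companion therefore extends, uniquely and functorially, to a locally free convergent logarithmic $\mathrm F$-isocrystal on $(X,D)_{\F_q}$ with nilpotent residues (\cite[Theorem 6.4.5]{Ked07}).
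\end{enumerate}

\begin{proposition}\label{isocrystal}
For every closed point of $S$ of characteristic $p\nmid N_0$, there are a finite extension $\F_q$ of its residue field and a $\Gamma$-equivariant overconvergent $\mathrm F$-isocrystal $\cF$ of rank $n$ on $U_{\F_q}$ such that
\begin{enumerate}[(i)]
\item $\cF$ has unipotent monodromy along $D$, and $Z$ acts on it through a faithful character;
\item $\cF$ has no $\Gamma$-stable subobject other than $0$ and $\cF$;
\item at some $u\in U(\F_q)$, the Frobenius eigenvalues do not all have the same valuation.
\end{enumerate}
These properties persist when $q$ is replaced by a power.
\end{proposition}

\begin{proof}
Take $\cL$ from Proposition \ref{lifting}. Suppose that all its Frobenius eigenvalues are units at all places above $p$. By (C1) and Kronecker's theorem they are roots of unity. Their degrees over $\Q_\ell$ are bounded, and hence so are their orders. By the Chebotarev density theorem the monodromy group of $\cL$ has only finitely many traces. Being irreducible, it is finite by Burnside's theorem. This contradicts largeness.

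We may therefore choose $\iota$ and a closed point of $V_{\F_q}$ at which some eigenvalue is not a $p$-adic unit. The product of the eigenvalues is a root of unity, so their valuations are not all equal. Enlarge $q$ so that this point is the image of a point $(u,y)\in(U\times Y)(\F_q)$. Let $\cF_V$ be the companion of $\cL$. It is irreducible over every finite extension of $\F_q$, because $\cL$ is geometrically irreducible.

Let $\mathrm{pr}:U\times Y\to U$ be the projection. Since $Y$ is proper and geometrically simply connected, the pullback of $\cL$ to $U\times Y$ is $\mathrm{pr}^*\cL_0$ for a semisimple sheaf $\cL_0$, and $\mathrm{pr}^*$ preserves irreducibility of sheaves. Let $\cF$ be the companion of $\cL_0$. By (C2), $\mathrm{pr}^*\cF$ is semisimple. The pullback of $\cF_V$ to $U\times Y$ is semisimple too, because its socle descends to $V$. The two are isomorphic by the uniqueness in (C2).

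The functor $\mathrm{pr}^*$ on $\mathrm F$-isocrystals is fully faithful, since restriction to $U\times\{y\}$ is faithful and is a left inverse of it. The descent datum of $\cF_V$ therefore comes from a $\Gamma$-equivariant structure on $\cF$. A $\Gamma$-stable subobject of $\cF$ gives a subobject of $\cF_V$, which proves (ii). Part (iii) holds by the choice of $u$, and the monodromy along $D$ is unipotent by (C3).

By (ii), $Z$ acts on $\cF$ through a character $\chi'$. Let $\chi$ be its character on $\cL_0$, and let $z\in Z$. For all large $m$, the Lang--Weil estimate provides $y'\in Y(\overline\F_q)$ with $\Fr_{q^m}(y')=zy'$. The image of $(u,y')$ lies in $V(\F_{q^m})$. The traces of Frobenius on $\cL$ and $\cF_V$ at this point are $\chi(z)^{\pm1}a_m$ and $\chi'(z)^{\pm1}\iota(a_m)$, where $a_m$ is the trace of the $m$-th power of Frobenius on $(\cL_0)_u$. Since $a_m\neq0$ for infinitely many $m$, the equality $\chi'(z)=1$ forces $\chi(z)=1$. Hence $\chi'$ is faithful.
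\end{proof}

\section{Frobenius and semistability}\label{frob}

\subsection{Numerically flat bundles}
A vector bundle on a smooth projective variety is \emph{numerically flat} if it and its dual are nef. Such bundles are closed under tensor products, exterior powers and Frobenius pullback. A homomorphism between two of them has constant rank, and its image and cokernel are numerically flat (\cite[Section 5]{Lan11}). In positive characteristic we have the following criterion (\cite[Theorem 2.2]{Lan12}). If a torsion free sheaf has the Hilbert polynomial of a trivial bundle and all its Frobenius pullbacks are semistable, then it is a numerically flat vector bundle.

A \emph{good pair} on a geometric fibre of $X$ over $S$ is a pair $(E,\nabla)$ with the following properties.
\begin{enumerate}[(a)]
\item $E$ is a $\Gamma$-equivariant torsion free sheaf of rank $n$ on which $Z$ acts through a faithful character.
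\item $\nabla$ is an equivariant integrable connection on $E$ with logarithmic poles along $D$, and the $n$-th power of each residue is zero.
\item $\mathrm{ch}_j(E)\cdot H^a\cdot\mathrm{td}_b(X)=0$ whenever $j>0$ and $j+a+b=d$.
\item No $\nabla$-stable subsheaf of $E$ has positive degree.
\end{enumerate}
By (c), the sheaf $E$ has degree zero and has the Hilbert polynomial of $\mathcal O_X^n$.

\begin{proposition}\label{flat}
Suppose that the canonical extension of every admissible complex representation of dimension $n$ is semistable. Then there is a dense open subset $S'\subseteq S$ such that $E$ is numerically flat for every good pair $(E,\nabla)$ over a geometric point of $S'$ of positive characteristic.
\end{proposition}

\begin{proof}
Choose $c>0$ such that, over $S$, the bundle $\Omega^1_X(\log D)$ is a subbundle of a direct sum of copies of $\mathcal O_X(cH)$. Let $(E,\nabla)$ be a good pair and $E_i$ be a proper nonzero step of the Harder--Narasimhan filtration of $E$. It has positive degree, so by (d) it is not $\nabla$-stable. Hence $\nabla$ induces a nonzero linear map $E_i\to(E/E_i)\otimes\Omega_X^1(\log D)$, and there is a nonzero map $E_i\to(E/E_i)(cH)$. Consecutive slopes of $E$ therefore differ by at most $cH^d$. This bounds the maximal slope of $E$ independently of the fibre.

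By Langer's boundedness theorem, which holds over a noetherian base (\cite[Section 4]{Lan04}), torsion free sheaves with a given Hilbert polynomial and bounded maximal slope form a bounded family over $S$. The equivariant structures and logarithmic connections on the members of such a family are parametrized by a scheme $T$ of finite type over $S$. Let $T'\subseteq T$ be the constructible set where (a) and (b) hold and the sheaf is not semistable.

Suppose that $T'$ has a point over $\mathrm{Spec}\,\C\to S$. The restriction of the corresponding pair to $U$ defines an admissible representation. The canonical extension of this representation agrees with $E$ in codimension one, so it is not semistable. This is excluded by hypothesis. The image of $T'$ in $S$ is thus a constructible set that misses the generic point, and it misses a dense open set $S'$. Over $S'$, the sheaf in every good pair is semistable.

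Now let $(E,\nabla)$ be a good pair over $S'$ in characteristic $p$. We claim that the absolute Frobenius pullback $\Fr^*E$, with its canonical connection, is again a good pair. Property (a) holds because $\Fr$ is flat and $p\nmid|Z|$. The residues are zero, and $\mathrm{ch}_j(\Fr^*E)=p^j\mathrm{ch}_j(E)$. By Cartier descent, every saturated horizontal subsheaf of $\Fr^*E$ is the pullback of a subsheaf of $E$. So (d) follows from the semistability of $E$, and the claim holds. By induction all Frobenius pullbacks of $E$ are semistable, and the criterion above applies.
\end{proof}

\subsection{Lattices}
Let $\cF$ be as in Proposition \ref{isocrystal}, and extend it to $(X,D)_{\F_q}$ by (C3). With its $\Gamma$-structure, it has coefficients in a finite extension $Q$ of $W(\F_q)[1/p]$. Let $\fo$ be the ring of integers of $Q$ and $\varpi$ be a uniformizer. Enlarging $q$, we assume that $\fo/\varpi=\F_q$. As $R$ is smooth over $\Z$, the map $R\to\F_q$ lifts to $W(\F_q)$. We thus obtain a lift $(X_\fo,D_\fo)$ with an action of $\Gamma$.

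By rigid GAGA, $\cF$ defines an equivariant vector bundle on $X_Q$ with an integrable logarithmic connection $\nabla$ whose residues are nilpotent. From now on $\Fr$ denotes the $q$-power Frobenius, and $\phi:\Fr^*\cF\to\cF$ is the $Q$-linear Frobenius structure. A \emph{lattice} in $\cF$ is an $\fo$-flat coherent sheaf on $X_\fo$ with generic fibre $\cF$. We identify coherent sheaves on $X_\fo$ with their $\varpi$-adic completions.

Let $\cE$ be a $\nabla$-stable lattice. Locally on the formal scheme, $\Fr$ has lifts $\sigma$ that raise coordinates adapted to $D$ to their $q$-th powers. The sheaves $\sigma^*\cE$ are glued by the logarithmic Taylor series. In degree $k\geq1$, the terms of this series are divisible by $p^k/k!$. Since $p$ is odd, the series converges and is the identity modulo $p$. We obtain a $\nabla$-stable lattice $\Fr^*\cE$ in $\Fr^*\cF$, whose reduction modulo $\varpi$ is $\Fr^*(\cE/\varpi\cE)$.

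\begin{lemma}\label{lattice}
There is a lattice $\cE$ in $\cF$, stable under $\nabla$ and $\Gamma$, whose reduction modulo $\varpi$ is a good pair over $\overline\F_q$.
\end{lemma}

\begin{proof}
Start with any $\Gamma$-stable lattice $\cE_1$. A local lift $\sigma$ maps logarithmic one-forms into $q\,\Omega^1(\log D)$. For large $N$, the local lattice $\phi^N(\sigma^{N*}\cE_1)$ is therefore $\nabla$-stable. Hence the smallest $\nabla$-stable subsheaf containing $\cE_1$ lies locally in a lattice, and so it is a lattice. Passing to its reflexive hull makes the reduction torsion free.

On $X_Q$ the residues are nilpotent. So the Chern classes of $\cF$ vanish in rational cohomology, and every saturated $\nabla$-stable subsheaf has degree zero (\cite[Appendix B]{EV86}). Thus $(\cF,\nabla)$ is semistable as a connection. By Langton's theorem for logarithmic connections (\cite[Theorem 5.1]{Lan14}), our lattice contains a $\nabla$-stable lattice $\cE$ whose reduction is torsion free and semistable as a connection. This lattice is obtained by repeatedly taking the preimage of the maximal destabilizing subobject of the reduction. That subobject is unique, so $\cE$ is $\Gamma$-stable.

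The reduction satisfies (a) because $p\nmid|Z|$. It satisfies (c) because intersection numbers are constant in flat families, and then (d) holds as well. Since the reduction is torsion free, the restriction of $\cE$ to a component of $D_\fo$ has no $\varpi$-torsion. The $n$-th power of the residue vanishes on its generic fibre, and hence vanishes. This gives (b).
\end{proof}

\begin{lemma}\label{divisible}
Let $f$ be a homomorphism between vector bundles on $X_\fo$, or on $X_{\fo/\varpi^g}$, whose reductions modulo $\varpi$ are numerically flat. Let $\tilde u\in X(\fo)$. If $f$ is divisible by $\varpi^j$ at $\tilde u$, then $f$ is divisible by $\varpi^j$.
\end{lemma}

\begin{proof}
Suppose that $f\ne0$, and let $\varpi^i$ be the largest power of $\varpi$ dividing $f$. Modulo $\varpi$, the map $\varpi^{-i}f$ is a nonzero homomorphism of numerically flat bundles. It has constant rank, so it vanishes nowhere. Hence $i\geq j$.
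\end{proof}

\subsection{Unstable flat bundles}

\begin{proof}[Proof of Theorem \ref{unstable}]
Assume that the conclusion fails, and take $S'$ from Proposition \ref{flat}. Choose a closed point of $S'$ of characteristic $p\nmid N_0$. Take $\cF$ and $u$ from Proposition \ref{isocrystal}, and $\cE$ from Lemma \ref{lattice}. The reduction of $\cE$ is numerically flat. In particular, $\cE$ is a vector bundle. We shall construct a subobject of $\cF$ that contradicts Proposition \ref{isocrystal}(ii).

Choose a Frobenius lift $\sigma$ near $u$, and let $\tilde u\in U(\fo)$ be the lift of $u$ fixed by $\sigma$. At $\tilde u$, the map $\phi$ is the Frobenius endomorphism $\phi_u$ of the fibre. Let $r$ be the number of its eigenvalues of smallest valuation, counted with multiplicity. Then $0<r<n$. The endomorphism $\wedge^r\phi_u$ has a simple eigenvalue $\alpha\in Q$ whose valuation is smaller than that of every other eigenvalue. Consequently $\alpha^{-N}\wedge^r\phi_u^N$ converges, as $N\to\infty$, to a projector $e$ of rank one.

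Put $\cP=\wedge^r\cE$, and let $\cN_u$ be the intersection of $\cP_{\tilde u}$ with the image of $e$. Choose $\beta\in Q^\times$ such that $\beta e(\cP_{\tilde u})=\cN_u$. Consider the horizontal $\Gamma$-equivariant maps
$$\psi_N=\beta\alpha^{-N}\wedge^r\phi^N:\ \Fr^{N*}\cP\longrightarrow\cP[1/p].$$
Fix $g\geq1$ and let $N$ be large. At $\tilde u$, the map $\psi_N$ is integral and congruent to $\beta e$ modulo $\varpi^g$. Apply Lemma \ref{divisible} to an integral multiple of $\psi_N$, and then to $\wedge^2\psi_N$. We find that $\psi_N$ takes values in $\cP$ and that $\wedge^2\psi_N\equiv0$ modulo $\varpi^g$. Also, $\psi_N$ has constant rank one modulo $\varpi$.

A matrix with a unit entry and with vanishing $2\times2$ minors has as its image a direct summand of rank one. Therefore the image of $\psi_N$ in $\cP/\varpi^g\cP$ is a line subbundle $\cN_{g,N}$. It is stable under $\nabla$ and $\Gamma$, its reduction is numerically flat, and its fibre at $\tilde u$ is $\cN_u/\varpi^g\cN_u$. For large $N$ and $N'$, the natural map
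$$\cN_{g,N}\longrightarrow(\cP/\varpi^g\cP)/\cN_{g,N'}$$
vanishes at $\tilde u$, so it vanishes by Lemma \ref{divisible}. Thus $\cN_{g,N}$ is independent of $N$ for large $N$. Letting $g$ grow, we obtain a line subbundle $\cN\subset\cP$ that is stable under $\nabla$ and $\Gamma$. The map $\Fr^*\cN\to(\cP/\cN)[1/p]$ induced by $\wedge^r\phi$ vanishes at $\tilde u$, and hence it too vanishes. So $\cN[1/p]$ is stable under Frobenius.

In local bases, each column of $\psi_N$ is a scalar multiple of a decomposable vector. Hence $\cN$ satisfies the Pl\"ucker relations modulo every $\varpi^g$. It follows that $\cN=\wedge^r\cE'$ for a unique subbundle $\cE'\subset\cE$ of rank $r$. The bundle $\cE'[1/p]$ is stable under $\nabla$, $\Gamma$ and $\phi$, because its Pl\"ucker line is. It is defined on all of $X_Q$, so it gives an overconvergent $\Gamma$-stable subobject of $\cF$ of rank $r$. This is the required contradiction.
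\end{proof}

\begin{proof}[Proof of Theorem \ref{vhs}]
If every composition factor of the given representation had virtually abelian image, then its image would be virtually solvable. So some composition factor is large. Theorem \ref{unstable}, with $D=\emptyset$ and $\Gamma=1$, gives an unstable flat bundle $E$ of rank at most $n$.

By \cite[Theorem 5.5]{Lan14}, $E$ has a Griffiths transverse filtration whose associated graded $(\mathrm{gr}\,E,\theta)$ is a semistable Higgs sheaf. Its rational Chern classes vanish, so it is an extension of stable Higgs bundles with vanishing Chern classes (\cite[Theorem 2]{Sim92}). If all these factors had zero Higgs field, then $\mathrm{gr}\,E$ would be semistable as a sheaf, and so would $E$. Hence one factor has a nonzero Higgs field. The grading shows that scaling $\theta$ by $\C^\times$ preserves the isomorphism class of $(\mathrm{gr}\,E,\theta)$. Scaling therefore permutes the finitely many classes of factors, and it fixes each of them because $\C^\times$ is divisible. By \cite[Lemma 4.1 and Corollary 4.2]{Sim92}, our factor comes from a polarized complex variation of Hodge structure. Its Higgs field is the derivative of the period map.
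\end{proof}

\section{Differential division algebras}\label{division}

\begin{proof}[Proof of Theorem \ref{main}(\ref{mono})]
Let $\varphi:\pi_1(U_0)\to\PGL_n(\C)$ be the monodromy of $A$, where $U_0$ is smooth and affine. By Lemma \ref{topological} we may assume that $A=A(\varphi)$. Put $\Pi=\Pi_\varphi$, $Z=\mu_n$ and $\rho=\rho_\varphi$. By Lemma \ref{multiple}, a nonzero subrepresentation of $\rho$ of dimension $m$ gives an algebra of degree $m$ that is Brauer equivalent to $A$. As $A$ is a division algebra, $m=n$. Thus $\rho$ is irreducible. Suppose that the image of $\varphi$ is not virtually abelian. Then $\rho$ is large.

The finitely generated linear group $\rho(\Pi)$ is residually finite, and $\rho$ is injective on $Z$. So $\Pi$ has a normal subgroup $\Pi'$ of finite index with $\Pi'\cap Z=1$. Any such subgroup is the fundamental group of a finite \'etale Galois cover $U\to U_0$. The group $\Gamma=\Pi/\Pi'$ acts on $U$ through $\Gamma/Z=\mathrm{Gal}(U|U_0)$, and $\Pi$ is the group attached to this action in Section \ref{arith}. In particular, $\Pi$ is the fundamental group of the smooth variety $V$ of Section \ref{model}.

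Esnault and Kerz \cite{EK23} proved that the representations with quasi-unipotent monodromy at infinity are Zariski dense in $\mathrm{Hom}(\pi_1(V),\GL_n(\C))$. This property is independent of the compactification and is preserved by pullback. The representations that are large and faithful on $Z$ form an open subset, which contains $\rho$. So one of them, say $\rho_1$, is quasi-unipotent at infinity.

By \cite[Theorem 6.11]{Rag72} we may shrink $\Pi'$ so that no element of $\rho_1(\Pi')$ has a root of unity other than $1$ as an eigenvalue. Replace $U$ and $\Gamma$ accordingly. Choose a $\Gamma$-equivariant smooth projective compactification $X$ of $U$ whose boundary has simple normal crossings. Now $\rho_1$ is large and admissible.

Theorem \ref{unstable} gives an admissible representation $\rho'$ of dimension $n$ whose canonical extension $E$ is unstable. The group $Z$ acts in $\rho'$ by $z\mapsto z^j$, with $j$ prime to $n$. Let $\varphi'$ be the induced projective representation of $\pi_1(U_0)$. By Lemma \ref{multiple}, the algebra $A'=A(\varphi')$ has class $j[A]$. It therefore has index $n$, and since its degree is $n$, it is a division algebra.

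On the other hand, $A'\otimes_F\C(X)$ is the generic fibre of $\mathcal End(E)$, compatibly with the action of $\Gamma/Z$. The maximal destabilizing subsheaf $E_1$ of $E$ is $\Gamma$-stable, and its rank lies strictly between $0$ and $n$. The generic fibre of $\mathcal Hom(E,E_1)$ is thus a proper nonzero right ideal that is stable under $\Gamma/Z$. By Galois descent it comes from a proper nonzero right ideal of $A'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(\ref{torus})--(\ref{pcurv})]
Let $A$ be a regular division algebra. Then $\G$ is the Zariski closure of the monodromy group. By (\ref{mono}), $\G$ is irreducible, hence reductive, and $\G^0$ is commutative. So $\G^0$ is a torus in $\PGL_n(\C)$, of dimension $l\le n-1$. The extension $K$ of $F^0$ has Galois group $\G^0$. It is generated by eigenvectors $\xi_1,\dots,\xi_l$ that belong to a basis of the characters of $\G^0$. Their logarithmic derivatives are invariant, so they lie in $F^0$. This proves (\ref{torus}).

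The preimage of $\G^0$ in $\GL_n(\C)$ is a torus. Let $\C^n=\bigoplus_iW_i$ be its weight decomposition. The projections onto the spaces $W_i$ span a commutative $\G$-stable subalgebra of $\M_n(\C)$. Let $L$ be the corresponding $\Delta$-stable subalgebra of $A$. It is a field, because $A$ is a division algebra. Its centralizer $B$ corresponds to $\prod_i\mathrm{End}(W_i)$, on which $\G^0$ acts trivially. Hence
$$B\otimes_FF^0\cong\prod_i\mathrm{End}(W_i)\otimes_\C F^0$$
as $\Delta$-algebras. Projection onto one factor embeds $L$ in $F^0$ and shows that $F^0$ splits the $\Delta$-$L$-algebra $B$. This proves (\ref{subfield}).

Part (\ref{prime}) follows from (\ref{torus}), since an algebra of prime degree is either a division algebra or a matrix algebra.

Finally, let $A$ be as in (\ref{pcurv}). It is regular by \cite[Theorem 13.0]{Kat70}, so $\G^0$ is a torus. The $p$-curvature conjecture is known for connections whose Galois group has a solvable identity component, by work of the Chudnovskys, Andr\'e and Bost (see \cite{And04,Bos01}). Hence $\G$ is finite.
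\end{proof}

\section{Groups that occur as differential Galois groups}\label{realization}

Let $\G\subseteq\PGL_n(\C)$ be closed, with preimage $\mathscr H$ in $\GL_n(\C)$. We say that a representation of $\mathscr H$ has \emph{weight one} if each scalar matrix $\lambda$ acts as multiplication by $\lambda$. Twisting $\M_n$ by a $\G$-torsor over a field gives a central simple algebra, whose index divides the dimension of every representation of weight one. We use two further facts.
\begin{enumerate}[(T1)]
\item For the generic torsor of a generically free representation of $\G$, the index equals the greatest common divisor of these dimensions (\cite[Theorem 4.4 and Remark 4.5]{KM08}).
\item There is a finite subgroup $\Sigma\subseteq\G$ such that every $\G$-torsor over a field containing $\C$ is induced from a $\Sigma$-torsor (\cite[Theorem 1.1]{CGR06}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{classification}]
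Condition (a) is necessary by Theorem \ref{main}(\ref{torus}). For (b), compose a representation of weight one with $\rho_\varphi:\Pi_\varphi\to\mathscr H$ and apply Lemma \ref{multiple} with $j=1$.

Conversely, assume (a) and (b), and choose $\Sigma$ as in (T2). The generic $\G$-torsor is connected and is induced from $\Sigma$, so $\Sigma$ meets every component of $\G$. By (b) and (T1), this torsor gives a division algebra. Hence condition (b) holds for $\Sigma$ as well. By (T1) again, the generic $\Sigma$-torsor gives a division algebra.

Let $W$ be a nonzero faithful representation of $\Sigma$. Choose a nonzero linear form $\lambda$ on $W$ with trivial stabilizer. Let $U$ be the complement, in the free locus of $W$, of the hyperplanes $s\lambda=1$ for $s\in\Sigma$. Put $U_0=U/\Sigma$, and let $\varphi_0:\pi_1(U_0)\to\Sigma$ be the surjection defined by this cover. We have just shown that $A(\varphi_0)$ is a division algebra over $\C(U_0)$.

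Let $\mathfrak t$ be the Lie algebra of the torus $\G^0$. Choose $\xi\in\mathfrak t$ such that $\exp\xi$ generates a Zariski dense subgroup of $\G^0$. The map
$$\gamma\longmapsto\sum_{s\in\Sigma}\left(\frac1{2\pi i}\int_\gamma d\log(s\lambda-1)\right)\mathrm{Ad}(s)\xi$$
is a $\Sigma$-equivariant homomorphism $\pi_1(U)\to\mathfrak t$. It sends a small loop around the hyperplane $\lambda=1$ to $\xi$. Since $\mathrm H^2(\Sigma,\mathfrak t)=0$, it extends to a one-cocycle $c:\pi_1(U_0)\to\mathfrak t$. For $t\in[0,1]$, the formula
$$\varphi_t(\gamma)=\exp(t\,c(\gamma))\,\varphi_0(\gamma)$$
defines a homomorphism $\pi_1(U_0)\to\G$. By Lemma \ref{topological}, $A(\varphi_1)$ is a division algebra. The image of $\varphi_1$ contains $\exp\xi$ and meets every component of $\G$. It is therefore Zariski dense, and $A(\varphi_1)$ has Galois group $\G$.
\end{proof}

\begin{remarks*}\leavevmode
\begin{enumerate}[(i)]
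\item The group $\PGL_n(\C)$ and the normalizer of its diagonal torus both satisfy (b). By Theorem \ref{classification}, the second occurs for every $n$, while the first occurs only for $n=1$.
\item Condition (a) is special to function fields. Let $\G$ be any group that satisfies (b), and let it act faithfully and linearly on ordinary differential indeterminates $y_1,\dots,y_m$. Then $\C\langle y_1,\dots,y_m\rangle$ is a Picard-Vessiot extension of its field of invariants, with group $\G$. By (T1), the corresponding twist of $\M_n$ is a differential division algebra.
\item Theorem \ref{main}(\ref{mono}) and (\ref{pcurv}) do not assume regularity. For an irregular algebra, $\G$ also contains exponential tori and Stokes matrices, which our argument does not detect. We expect Theorem \ref{main}(\ref{torus}) to hold in that case too, but we have not proved it.
\end{enumerate}
\end{remarks*}

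\begin{thebibliography}{vdPS03}
\bibitem[Abe18]{Abe18} T. Abe, Langlands correspondence for isocrystals and the existence of crystalline companions for curves, \emph{J. Amer. Math. Soc.} 31 (2018).
\bibitem[And04]{And04} Y. Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in \emph{Geometric aspects of Dwork theory}, de Gruyter, 2004.
\bibitem[Bos01]{Bos01} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, \emph{Publ. Math. IH\'ES} 93 (2001).
\bibitem[CGR06]{CGR06} V. Chernousov, P. Gille and Z. Reichstein, Resolving $G$-torsors by abelian base extensions, \emph{J. Algebra} 296 (2006).
\bibitem[CS08]{CS08} K. Corlette and C. Simpson, On the classification of rank-two representations of quasiprojective fundamental groups, \emph{Compos. Math.} 144 (2008).
\bibitem[Del70]{Del70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
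\bibitem[Del80]{Del80} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).
\bibitem[Del12]{Del12} P. Deligne, Finitude de l'extension de $\Q$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie, \emph{Mosc. Math. J.} 12 (2012).
\bibitem[dJ01]{dJ01} A. J. de Jong, A conjecture on arithmetic fundamental groups, \emph{Israel J. Math.} 121 (2001).
\bibitem[dJE24]{dJE24} A. J. de Jong and H. Esnault, Integrality of the Betti moduli space, \emph{Trans. Amer. Math. Soc.} 377 (2024).
\bibitem[Dri01]{Dri01} V. Drinfeld, On a conjecture of Kashiwara, \emph{Math. Res. Lett.} 8 (2001).
\bibitem[EG18]{EG18} H. Esnault and M. Groechenig, Cohomologically rigid local systems and integrality, \emph{Selecta Math.} 24 (2018).
\bibitem[EK23]{EK23} H. Esnault and M. Kerz, Local systems with quasi-unipotent monodromy at infinity are dense, \emph{Israel J. Math.} 257 (2023).
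\bibitem[EM10]{EM10} H. Esnault and V. Mehta, Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles, \emph{Invent. Math.} 181 (2010).
\bibitem[ES18]{ES18} H. Esnault and A. Shiho, Convergent isocrystals on simply connected varieties, \emph{Ann. Inst. Fourier} 68 (2018).
\bibitem[EV86]{EV86} H. Esnault and E. Viehweg, Logarithmic de Rham complexes and vanishing theorems, \emph{Invent. Math.} 86 (1986).
\bibitem[Gai07]{Gai07} D. Gaitsgory, On de Jong's conjecture, \emph{Israel J. Math.} 157 (2007).
\bibitem[JM08]{JM08} L. Juan and A. R. Magid, Differential central simple algebras and Picard-Vessiot representations, \emph{Proc. Amer. Math. Soc.} 136 (2008).
\bibitem[Kat70]{Kat70} N. Katz, Nilpotent connections and the monodromy theorem, \emph{Publ. Math. IH\'ES} 39 (1970).
\bibitem[Kat79]{Kat79} N. Katz, Slope filtration of $F$-crystals, \emph{Ast\'erisque} 63 (1979).
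\bibitem[Ked07]{Ked07} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals I, \emph{Compos. Math.} 143 (2007).
\bibitem[Ked20]{Ked20} K. S. Kedlaya, \'Etale and crystalline companions, II, arXiv:2008.13053.
\bibitem[Ked22]{Ked22} K. S. Kedlaya, \'Etale and crystalline companions, I, \emph{\'Epijournal G\'eom. Alg\'ebrique} 6 (2022).
\bibitem[KM08]{KM08} N. Karpenko and A. Merkurjev, Essential dimension of finite $p$-groups, \emph{Invent. Math.} 172 (2008).
\bibitem[Kos17]{Kos17} T. Koshikawa, Overconvergent unit-root $F$-isocrystals and isotriviality, \emph{Math. Res. Lett.} 24 (2017).
\bibitem[Laf02]{Laf02} L. Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands, \emph{Invent. Math.} 147 (2002).
\bibitem[Lan04]{Lan04} A. Langer, Semistable sheaves in positive characteristic, \emph{Ann. of Math.} 159 (2004).
\bibitem[Lan11]{Lan11} A. Langer, On the S-fundamental group scheme, \emph{Ann. Inst. Fourier} 61 (2011).
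\bibitem[Lan12]{Lan12} A. Langer, On the S-fundamental group scheme II, \emph{J. Inst. Math. Jussieu} 11 (2012).
\bibitem[Lan14]{Lan14} A. Langer, Semistable modules over Lie algebroids in positive characteristic, \emph{Doc. Math.} 19 (2014).
\bibitem[LL24]{LL24} A. Landesman and D. Litt, Geometric local systems on very general curves and isomonodromy, \emph{J. Amer. Math. Soc.} 37 (2024).
\bibitem[LPT16]{LPT16} F. Loray, J. V. Pereira and F. Touzet, Representations of quasi-projective groups, flat connections and transversely projective foliations, \emph{J. \'Ec. polytech. Math.} 3 (2016).
\bibitem[Maz89]{Maz89} B. Mazur, Deforming Galois representations, in \emph{Galois groups over $\Q$}, Springer, 1989.
\bibitem[MS24]{MS24} M. K. Michel and V. R. Srinivasan, Differential Galois groups of differential central simple algebras and their projective representations, arXiv:2402.16093.
\bibitem[Pro74]{Pro74} C. Procesi, Finite dimensional representations of algebras, \emph{Israel J. Math.} 19 (1974).
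\bibitem[Rag72]{Rag72} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem[Ser58]{Ser58} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, in \emph{Symposium internacional de topolog\'ia algebraica}, Mexico, 1958.
\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[Sim92]{Sim92} C. Simpson, Higgs bundles and local systems, \emph{Publ. Math. IH\'ES} 75 (1992).
\bibitem[TW24]{TW24} M. C. Tsui and Y. Wang, Cohomology for Picard-Vessiot theory, \emph{J. Algebra} 658 (2024).
\bibitem[vdPS03]{vdPS03} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.
\end{thebibliography}

\end{document}
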